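\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\env}{env}
\newcommand{\qmin}{q_{\min}}

\title{Optimal multi-draft speculative sampling\\ in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the verification problem in multi-draft speculative sampling. A verifier sees $k$ tokens drafted from a distribution $q$ on a vocabulary of size $n$. It must output a token with a prescribed distribution $p$, and it wants this token to be one of the drafts as often as possible. The optimum is the value of a transport problem with $n^{k+1}$ variables, and existing fast verifiers only approximate it. We introduce the ironing verifier and show that it is exactly optimal for independent drafts and for both standard ways of drafting without replacement. It runs in time $O(n\log n)$ for independent drafts, in time $O(n\log n+nk)$ for conditional Poisson sampling, and in expected time $O(nk^2\log^2(1/\qmin))$ for successive (Gumbel top-$k$) sampling. The verifier uses one random number and one convex hull to group the tokens into tiers, and then chooses a draft from the highest tier present. A variant selects a draft whose distribution is closest to $p$ in every $f$-divergence at once.
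\end{abstract}

\section{Introduction}

We study how to turn several samples from one distribution into an exact sample from another, while reusing one of them as often as possible. This problem arises at every step of speculative decoding, a method for speeding up large language models. A small model drafts candidates for the next token, the large model scores them in parallel, and a verifier outputs a token that has exactly the large model's distribution. Time is saved when the output is one of the drafts. With one draft, the best verifier is a maximal coupling. With $k$ drafts, \citet{spectr} showed that the best verifier solves an optimal transport problem of size exponential in $k$, and gave a verifier that attains a $1-1/e$ fraction of the optimum in almost linear time. To our knowledge, it has remained open whether the optimum itself can be attained at a comparable cost. In this paper, we show that it can.

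In our model, there are $n$ tokens, a target distribution $p$, and a draft distribution $q$. We consider the three standard ways of drafting from $q$: independent sampling, conditional Poisson sampling, and successive sampling, in which each draft is removed before the next is drawn. The last is the usual way of drafting without replacement. It is also the least tractable of the three, and we know of no earlier efficient method even for computing its optimal acceptance rate.

We first introduce \emph{pooling rules}. Such a rule divides the tokens into ranked tiers and selects a draft from the highest tier that contains one. Within a tier, each token should be selected with probability proportional to its probability under $q$. For independent drafts, it is enough to take the first draft in the tier. Without replacement, that choice is biased against likely tokens, and we show that one resampling step removes the bias exactly.

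Our main result is that an explicit lottery over pooling rules is optimal. Sort the tokens by the ratio $p/q$. Let $P_j$ be the target probability of the first $j$ tokens, and let $Q_j$ be the probability that all drafts lie among them. Draw $U$ uniformly from $[0,1]$, and plot $P_j-UQ_j$ against the cumulative draft probability. The edges of the lower convex hull of this plot are the tiers. The selected draft has a distribution that we can write in closed form, and passing it through the single-draft verifier attains the optimum. The resulting algorithm is exact and takes near-linear time in $n$ under all three schemes.

Lastly, we consider what can be done when the output has to be one of the drafts, as in importance resampling. Here we construct one selection rule that minimizes the total variation distance, the relative entropy, and every other $f$-divergence from the target.

\subsection*{Related literature}

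Speculative sampling is due to \citet{leviathan} and \citet{chen}. Many multi-draft verifiers examine the drafts one at a time (\citealp{specinfer,spectr,jeon}), and \citet{quota} optimizes over such sequential verifiers. Three papers are closest to ours. \citet{khisti} show that an optimal verifier can be split into a selection step and a single-draft step, a form that we also use. \citet{hu} find a formula for the optimal acceptance rate and reduce it, for all three schemes, to a search over initial segments of the $p/q$ order. They evaluate it efficiently for independent and conditional Poisson drafts, but do not construct a verifier attaining it for any of the three. \citet{global} use polymatroid theory to reduce the independent case to a convex minimization problem, which they solve numerically to a chosen tolerance. For successive sampling, \citet{gumbo} writes the optimal coupling as a maximum flow and notes that this does not scale to realistic vocabularies. Verification of whole draft sequences (\citealp{gbv}) is a separate problem that we do not address.

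Selecting one of $k$ independent drafts with prescribed probabilities is the same as implementing a reduced-form auction (\citealp{border}). \citet{cdw} show that every feasible reduced form is a lottery over ironings of one ordering of the types, and they and \citet{alaei} give polynomial-time implementations; see also \citet{myerson} and \citet{kms}. More generally, the ellipsoid method applies whenever one can evaluate the probability that all drafts lie in a given set (\citealp{gls}). Thus polynomial time for independent or conditional Poisson drafts can be deduced from known results. Our contribution is an explicit lottery that can be sampled in linear time after sorting, and its extension to drafts without replacement. Priority classes with proportional shares inside each class are used by \citet{goel} to divide a budget among agents. Their shares are proportional in every outcome, while ours are proportional only on average. The envelope formula in Lemma~\ref{lem:iron} has a counterpart in martingale transport, where it describes shadow measures (\citealp{bj,bhn}). We prove everything that we need from these ideas directly.

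\section{Model}

The vocabulary is $[n]=\{1,\dots,n\}$. The target distribution $p$ and the draft distribution $q$ are given, and $\qmin=\min_x q_x>0$. We write $q(H)=\sum_{x\in H}q_x$, and $q(\cdot\mid H)$ for $q$ conditioned on $H$. The drafts are a random tuple $X=(X_1,\dots,X_k)$ with $2\le k\le n$, and $D=\{X_1,\dots,X_k\}$ is the set of drafted tokens. We consider three drafting schemes.
\begin{itemize}
\item \emph{Independent sampling}: the drafts are independent with distribution $q$.
\item \emph{Conditional Poisson sampling}: the drafts are independent with distribution $q$, conditioned on being distinct.
\item \emph{Successive sampling}: $X_d$ is drawn from $q$ conditioned on avoiding $X_1,\dots,X_{d-1}$. This is the distribution produced by the Gumbel top-$k$ method.
\end{itemize}

\begin{definition}
A \emph{verifier} is a randomized map from $X$ to a token $Z$ such that $Z$ has distribution $p$. Its \emph{acceptance rate} is $\Pr(Z\in D)$. We denote the largest acceptance rate by $\alpha^*$.
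\end{definition}

In running times, we charge unit cost for an arithmetic operation on real numbers, a comparison, an exponential, and a uniform draw from $[0,1]$. Exponentials are needed only for successive sampling. In time $O(n\log n)$ we can relabel the tokens so that
\[
\frac{p_1}{q_1}\le\frac{p_2}{q_2}\le\dots\le\frac{p_n}{q_n},
\]
and we assume this labeling from now on. For $0\le j\le n$, let
\[
a_j=q([j]),\qquad P_j=p([j]),\qquad Q_j=\Pr(D\subseteq[j]).
\]
If $Z\in D$, then either $Z\in[j]$ or $D\not\subseteq[j]$. Hence every verifier satisfies
\begin{equation}\label{eq:upper}
\Pr(Z\in D)\le 1+P_j-Q_j\qquad\text{for all }0\le j\le n.
\end{equation}

\subsection*{Selection and correction}

A \emph{selection rule} is a randomized map from $X$ to a token $Y\in D$. If we know the distribution $s$ of $Y$, we can make a verifier out of it by the usual single-draft procedure, which we call the \emph{correction}. Keep $Y$ with probability $\min\{1,p_Y/s_Y\}$, and otherwise output a token drawn in proportion to $(p_x-s_x)^+$.

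The probability of selecting and keeping $x$ is $\min\{p_x,s_x\}$. The probability of not keeping $Y$ is therefore $\sum_x(p_x-s_x)^+$. So the output has distribution $p$, and
\begin{equation}\label{eq:correct}
\Pr(Z\in D)\ge\sum_x\min\{p_x,s_x\}.
\end{equation}
It remains to find a selection rule that is fast, has a distribution we can compute, and makes \eqref{eq:correct} meet \eqref{eq:upper}.

\section{Main results}

In this section, we construct an optimal verifier and bound its running time. Proofs are in the appendix.

Divide $[n]$ into intervals, which we call \emph{tiers}, and give priority to higher tiers. The tier $B=\{i+1,\dots,l\}$ is the highest one containing a draft with probability $Q_l-Q_i$. We would like to share this probability among the tokens of $B$ in proportion to $q$.

Taking the first draft in $B$ does not achieve this without replacement. For instance, take two successive drafts from $q=(\frac12,\frac14,\frac14)$, with tiers $\{1,2\}$ and $\{3\}$. The tuples $(1,2)$ and $(2,1)$ have probabilities $\frac14$ and $\frac16$, which are in the ratio $3:2$ rather than $2:1$. The reason is that removing a likely token makes it easier for a higher tier to appear afterwards. The following rule compensates for this.

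\begin{definition}\label{def:pool}
The \emph{pooling rule} for a division into tiers works as follows. Let $B$ be the highest tier that contains a draft, and let $A$ be the set of tokens above $B$. Let $b=X_h$ be the first draft in $B$. Draw a token $W$ from $q(\cdot\mid B)$. If $W\in D\setminus\{b\}$, select $W$ with probability $\kappa$. In all other cases, select $b$. Here $\kappa=0$ for independent sampling, $\kappa=1$ for conditional Poisson sampling, and
\begin{equation}\label{eq:kappa}
\kappa=\frac{q(A)}{1-c_k+q_b}\prod_{d=h}^{k-1}\frac{1-c_d}{1-c_d+q_b},
\qquad c_d=q_{X_1}+\dots+q_{X_d},
\end{equation}
for successive sampling.
\end{definition}

\begin{proposition}\label{prop:pool}
Under each of the three schemes, the pooling rule selects a token $x$ of the tier $B=\{i+1,\dots,l\}$ with probability
\[
\frac{q_x}{q(B)}\,(Q_l-Q_i).
\]
\end{proposition}

To see where \eqref{eq:kappa} comes from, view successive drafts as the first $k$ distinct values in a stream of independent draws. Hide the first value of the stream that lies in $B$. Its identity affects which tier wins only if exactly $k-1$ distinct values are visible before the stream reaches $A$. The number $\kappa$ is the probability of this case given the drafts, and resampling in this case restores proportionality. In the instance above, the rule selects tokens $1$ and $2$ with probabilities $\frac{20}{72}$ and $\frac{10}{72}$.

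Proposition~\ref{prop:pool} has a geometric reading. Identify a sequence $F=(F_0,\dots,F_n)$ with the points $(a_j,F_j)$. For $i\le j\le l$ and $i<l$, the height at $a_j$ of the chord from $i$ to $l$ is
\[
F_j^{il}=\frac{(a_l-a_j)F_i+(a_j-a_i)F_l}{a_l-a_i}.
\]
If $\{i+1,\dots,l\}$ is a tier, then the token $Y$ selected by the pooling rule satisfies
\begin{equation}\label{eq:chord}
\Pr(Y\le j)=Q_j^{il}\qquad\text{for } i\le j\le l.
\end{equation}
In other words, pooling replaces $Q$ by its chord over each tier.

We now choose the tiers at random. The \emph{lower envelope} of $F$ is the sequence
\[
\env(F)_j=\min\{F_j^{il}: i\le j\le l,\ i<l\},
\]
which traces the lower convex hull of the points. We call $F$ \emph{convex} if $\env(F)=F$. By our labeling, $P$ is convex. The \emph{corners} of $F$ are the indices of the vertices of its lower hull, including $0$ and $n$. Between consecutive corners, the envelope coincides with the chord. The standard scan finds the corners in time $O(n)$, using the data only through the signs of $F_j^{il}-F_j$ for triples $i<j<l$ (\citealp{andrew}).

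\begin{lemma}\label{lem:iron}
Let $F$ be a convex sequence, let $G$ be any sequence, and fix $j$. For $u\in[0,1]$, let $i(u)$ and $l(u)$ be consecutive corners of $F-uG$ with $i(u)\le j\le l(u)$. Then
\[
\int_0^1 G_j^{\,i(u)\,l(u)}\,du=F_j-\env(F-G)_j .
\]
\end{lemma}

With $F=P$ and $G=Q$, the integrand is the probability in \eqref{eq:chord}. The lemma therefore describes a lottery over pooling rules and gives its distribution in closed form.

\begin{definition}\label{def:iron}
Let $C=\env(P-Q)$ and $s_x=p_x-(C_x-C_{x-1})$. The \emph{ironing verifier} has three steps.
\begin{enumerate}
\item Draw $U$ uniformly from $[0,1]$, independently of the drafts. Take as tiers the sets $\{i+1,\dots,l\}$, where $i<l$ are consecutive corners of $P-UQ$.
\item Select a draft $Y$ by the pooling rule for these tiers.
\item Apply the correction to $Y$, using $s$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:opt}
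Under each of the three schemes, the draft $Y$ selected by the ironing verifier has distribution $s$. The output has distribution $p$, and the acceptance rate is
\[
\alpha^*=1+\min_{0\le j\le n}(P_j-Q_j).
\]
\end{theorem}

The formula for $\alpha^*$ is due to \citet{hu}. Theorem~\ref{thm:opt} supplies a verifier that attains it.\footnote{The proof does not use $P_n=1$. So if $q$ is truncated, we may run the first two steps on its support, set $s_x=0$ elsewhere, and correct over the whole vocabulary. The verifier remains optimal if a fixed set $T$ outside the support is always added to the drafts, since \eqref{eq:upper} and \eqref{eq:correct} then both increase by $p(T)$. This extends the optimal verifier of \citet{hu} for greedy drafting from one random draft to several.}

\begin{example}
Take two independent drafts from $q=(\frac13,\frac13,\frac13)$, and let $p=(\frac16,\frac13,\frac12)$. Both second differences of $P-UQ$ equal $\frac16-\frac29U$. If $U<\frac34$, every token is its own tier and the verifier selects the larger draft. Otherwise there is one tier and it selects the first draft. The selected draft has distribution
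\[
\tfrac34\left(\tfrac19,\tfrac39,\tfrac59\right)+\tfrac14\left(\tfrac13,\tfrac13,\tfrac13\right)=p,
\]
so it is always accepted. Applying the single-draft verifier to the two drafts in turn gives an acceptance rate of $\frac89$.
\end{example}

Given the labeling and the numbers $Q_j$, the ironing verifier takes time $O(n)$. For independent sampling, $Q_j=a_j^k$. For conditional Poisson sampling, $Q_j$ is a ratio of elementary symmetric polynomials. For successive sampling, $Q_j$ is a sum over all ordered $k$-tuples in $[j]$, and we do not evaluate it exactly. We can, however, approximate it at a cost that is polynomial in the number of bits.

\begin{proposition}\label{prop:quad}
Consider successive sampling. Let $m\ge1$ be an integer, $\ell=\log_2(1/\qmin)$, and $L=k+\ell+m$. All of $Q_0,\dots,Q_n$ can be computed to within $2^{-m}$ in time
\[
O\big(nkL(\ell+\log m)+L^2\big).
\]
\end{proposition}

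This yields $\alpha^*$ to the same accuracy. It also suffices for an exact verifier. Every decision that depends on $Q$ is a comparison involving a uniform random number. Such a comparison is almost always settled by an approximation, and we compute more bits when it is not.

\begin{theorem}\label{thm:time}
The ironing verifier can be implemented exactly
\begin{enumerate}
\item in time $O(n\log n)$ for independent sampling,
\item in time $O(n\log n+nk)$ for conditional Poisson sampling, and
\item in expected time $O(nk^2\log^2(1/\qmin))$ for successive sampling.
\end{enumerate}
The expectation is over the drafts and the verifier's own random numbers.
\end{theorem}

In applications, one may prefer to fix the precision in advance. Errors in $Q$ then have only a small effect, even if they change the tiers.

\begin{proposition}\label{prop:stable}
Suppose that the ironing verifier is run with a nondecreasing sequence $\hat Q$ in place of $Q$, where $\hat Q_0=0$, $\hat Q_n=1$, and $|\hat Q_j-Q_j|\le\eta$ for all $j$. Then its output is within $n\eta$ of $p$ in total variation, and is one of the drafts with probability at least $\alpha^*-(n+1)\eta$.
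\end{proposition}

\section{Selection without correction}

So far, the verifier could fall back on a fresh token. In approximate rejection sampling and in importance resampling, the output must be one of the samples, and the aim is to bring its distribution close to $p$ (\citealp{rubin,block}). In this section, we show that random ironing solves this problem too, for all of the usual measures of closeness at once. We assume that $p_x>0$ for all $x$.

Take the upper concave hull of the points $(P_j,Q_j)$, $0\le j\le n$. Its vertices divide $[n]$ into intervals, which we call \emph{segments}. For a token $x$ in the segment $\{i+1,\dots,l\}$, let
\[
s^*_x=\gamma\,p_x,\qquad\text{where }\gamma=\frac{Q_l-Q_i}{P_l-P_i}
\]
is the slope of the hull on that segment. Draw $U$ uniformly from $[0,1]$, and divide each segment into tiers at the corners of $(\gamma P_j-UQ_j)_{i\le j\le l}$. Then apply the pooling rule. We call this the \emph{segmented rule}. Given the labeling and the numbers $Q_j$, it takes time $O(n)$.

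\begin{theorem}\label{thm:div}
Under each of the three schemes, the segmented rule selects a draft with distribution $s^*$. If any selection rule has distribution $s$, then
\[
\sum_x p_x\,f\!\left(\frac{s^*_x}{p_x}\right)\le\sum_x p_x\,f\!\left(\frac{s_x}{p_x}\right)
\]
for every convex function $f:[0,\infty)\to\mathbb{R}$.
\end{theorem}

That one distribution minimizes all of these objectives is a general property of polymatroids (\citealp{fujishige,dutta}). Theorem~\ref{thm:div} identifies that distribution and shows how to sample from it.

\begin{example}
In the previous example, there is one segment and $s^*=p$. Importance resampling, which selects each draft with probability proportional to $p/q$, returns token $1$ with probability $\frac{13}{54}$, whereas $p_1=\frac{9}{54}$. Its bias on this instance is entirely avoidable.
\end{example}

\section{Conclusion}

We have shown that, at a single position and with a single draft model, optimal verification costs little more than sorting the vocabulary. This holds with or without replacement, and for any number of drafts up to the size of the vocabulary. The optimal verifier is a lottery over pooling rules, and one convex hull is enough to draw from that lottery. Our results are theoretical, and we have not measured the speed of an implementation.

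Two questions remain. When the drafts come from different models, there is no single ratio by which to sort the tokens, and we do not know whether near-linear time is possible. And when the drafts form a tree, the best verifier at each node need not maximize the length of the accepted path. It would be interesting to see whether ironing can be carried out jointly across the levels of the tree.

\appendix

\section{Proofs for Section 3 (Main results)}

\begin{proof}[Proof of Proposition~\ref{prop:pool}]
Fix the tier $B=\{i+1,\dots,l\}$, and let $A=\{l+1,\dots,n\}$. Let $E$ be the event that $D\cap A=\emptyset$ and $D\cap B\ne\emptyset$. The rule selects from $B$ exactly on $E$, and $\Pr(E)=Q_l-Q_i$. It thus suffices to show that $\Pr(E,\,Y=x)$ is proportional to $q_x$ over $x\in B$. Write $\bar q=q(\cdot\mid B)$.

\medskip\noindent\emph{Independent sampling.}
Condition on which drafts lie below, in, and above $B$. This determines whether $E$ holds. If it does, it also determines $h$, and $Y=X_h$ has distribution $\bar q$.

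\medskip\noindent\emph{Conditional Poisson sampling.}
Condition on $E$, on $h$, and on all drafts other than $X_h$, and let $R$ be the set of those drafts. The tuple's probability is proportional to $\prod_d q_{X_d}$, so $b$ has distribution $q(\cdot\mid B\setminus R)$. The rule selects $W$ if $W\in R$, and selects $b$ otherwise. A token $x\in B\cap R$ is therefore selected with probability $\bar q_x$. A token $x\in B\setminus R$ is selected with probability
\[
\bar q(B\setminus R)\cdot\frac{\bar q_x}{\bar q(B\setminus R)}=\bar q_x.
\]

\medskip\noindent\emph{Successive sampling.}
Let $\xi_1,\xi_2,\dots$ be independent with distribution $q$, and take the drafts to be the first $k$ distinct values, in order of appearance. Let $\tau$ be the first time that the stream is in $B$. Let $\sigma$ be the first time that it is in $A$, with $\sigma=\infty$ if $A=\emptyset$. Let $\omega$ record $\tau$ and all values $\xi_t$ with $t\ne\tau$. Given $\omega$, the value $\xi_\tau$ has distribution $\bar q$. The time $\sigma$ and the set
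\[
R=\{\xi_t: t<\sigma,\ t\ne\tau\}
\]
are determined by $\omega$. The event $E$ holds if and only if
\begin{enumerate}
\item[(i)] $\tau<\sigma$, and fewer than $k$ distinct values appear before time $\tau$; and
\item[(ii)] $|R\cup\{\xi_\tau\}|\ge k$.
\end{enumerate}
Condition (i) depends only on $\omega$. On $E$, we have $b=\xi_\tau$.

Consider an auxiliary rule that sees the whole stream. On $E$, it draws an independent $W$ from $\bar q$. It selects $W$ if $|R|=k-1$ and $W\in R$, and selects $b$ otherwise. Fix $\omega$ satisfying (i), and let $x\in B$. There are three cases.
\begin{itemize}
\item If $|R|<k-1$, then $E$ does not occur.
\item If $|R|\ge k$, then $E$ occurs for every value of $\xi_\tau$, and $\Pr(E,\,Y=x\mid\omega)=\bar q_x$.
\item If $|R|=k-1$, then $E$ occurs exactly when $\xi_\tau\notin R$. A token $x\in R$ is selected when $\xi_\tau\notin R$ and $W=x$. A token $x\notin R$ is selected when $\xi_\tau=x$ and $W\notin R$. Either way, $\Pr(E,\,Y=x\mid\omega)=\bar q(B\setminus R)\,\bar q_x$.
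\end{itemize}
In each case the probability is proportional to $q_x$, so the auxiliary rule has the required property.

It remains to show that, given $X$, the auxiliary rule and the pooling rule select with the same probabilities. If $E$ holds and $|R|=k-1$, then $R=D\setminus\{b\}$. So it suffices to prove that $\Pr(|R|=k-1\mid X)=\kappa$ on $E$. If $A=\emptyset$, then every token recurs, $R=[n]$, and both sides are zero. Otherwise, on $E$, we have $|R|=k-1$ exactly when $b$ does not recur before time $\sigma$ and no token outside $D$ appears before time $\sigma$.

For $d<k$, consider the part of the stream strictly between the first appearances of $X_d$ and $X_{d+1}$. Given $X$, it equals a word $w$ over $\{X_1,\dots,X_d\}$ with probability $(1-c_d)\prod_t q_{w_t}$. These parts are independent of one another and of the rest of the stream after $X_k$, which consists of independent draws from $q$. For $h\le d<k$, the $d$th part avoids $b$ with probability
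\[
(1-c_d)\sum_{t\ge0}(c_d-q_b)^t=\frac{1-c_d}{1-c_d+q_b}.
\]
After $X_k$, the first value outside $D\setminus\{b\}$ lies in $A$ with probability $q(A)/(1-c_k+q_b)$. The product of these probabilities is \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
Let
\[
\phi(u)=\env(F-uG)_j=\min_{i\le j\le l,\ i<l}\big(F_j^{il}-u\,G_j^{il}\big).
\]
This is a minimum of finitely many affine functions, so it is continuous and piecewise affine. Suppose that $\phi$ is differentiable at $u\in(0,1)$. The affine function indexed by $(i(u),l(u))$ is at least $\phi$ everywhere and equals $\phi$ at $u$. Its slope is therefore $\phi'(u)$. Hence $G_j^{\,i(u)\,l(u)}=-\phi'(u)$ for all but finitely many $u$, and the integral equals $\phi(0)-\phi(1)$. Since $F$ is convex, $\phi(0)=F_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Apply \eqref{eq:chord} conditionally on $U$, and then Lemma~\ref{lem:iron} with $F=P$ and $G=Q$. This gives
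\[
\Pr(Y\le j)=P_j-C_j\qquad\text{for all }j.
\]
Taking differences shows that $Y$ has distribution $s$. The correction then produces an output with distribution $p$.

Let $j^*$ minimize $P_j-Q_j$. Every chord of $P-Q$ has height at least $P_{j^*}-Q_{j^*}$. So $C_{j^*}=P_{j^*}-Q_{j^*}$, and $j^*$ also minimizes $C$. As $C$ is convex, it is nonincreasing up to $j^*$ and nondecreasing afterwards. This means that $s_x\ge p_x$ for $x\le j^*$, and $s_x\le p_x$ for $x>j^*$. Therefore
\[
\sum_x\min\{p_x,s_x\}=P_{j^*}+\Pr(Y>j^*)=1+C_{j^*}=1+P_{j^*}-Q_{j^*}.
\]
By \eqref{eq:correct}, the acceptance rate is at least this number. By \eqref{eq:upper}, no verifier has a larger one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
We have $Q_n=1$, so let $j<n$. Give each token $x$ an independent exponential clock with rate $q_x$. Successive drafts have the same distribution as the first $k$ tokens to ring. Let $g_j(t)$ be the probability that, at time $t$, fewer than $k$ clocks have rung and none outside $[j]$ has rung. Then
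\begin{align}
g_j(t)&=\sum_{S\subseteq[j],\ |S|<k}e^{-(1-q(S))t}\prod_{x\in S}\big(1-e^{-q_xt}\big)\label{eq:g1}\\
&=e^{-t}\sum_{d=0}^{k-1}e_d\big(e^{q_1t}-1,\dots,e^{q_jt}-1\big),\label{eq:g2}
\end{align}
where $e_d$ is the elementary symmetric polynomial of degree $d$. For fixed $t$, the recurrence
\begin{equation}\label{eq:rec}
e_d(z_1,\dots,z_j)=e_d(z_1,\dots,z_{j-1})+z_j\,e_{d-1}(z_1,\dots,z_{j-1})
\end{equation}
gives $g_j(t)$ for all $j$ in time $O(nk)$.

We have $D\not\subseteq[j]$ exactly when fewer than $k$ clocks in $[j]$ ring before the first clock outside $[j]$. That clock is exponential with rate $1-a_j$, and is independent of the clocks in $[j]$. Conditioning on when it rings, we obtain
\begin{equation}\label{eq:int}
1-Q_j=(1-a_j)\int_0^\infty g_j(t)\,dt.
\end{equation}

\medskip\noindent\emph{Step 1: Truncation.}
Take the interval $[0,\frac14]$, followed by adjacent intervals of the form $[c,\frac54c]$, until the right endpoint $T$ first reaches $(m+1)/\qmin$. Then $T\le2(m+1)/\qmin$, and there are $O(\ell+\log m)$ intervals. Since $g_j(t)\le e^{-(1-a_j)t}$ and $1-a_j\ge\qmin$, the part of \eqref{eq:int} beyond $T$ is at most $e^{-\qmin T}\le2^{-m-1}$.

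\medskip\noindent\emph{Step 2: A bound in the complex plane.}
Formula \eqref{eq:g1} extends $g_j$ to an entire function. Let $t_0$ lie in one of our intervals, of length $\lambda$. We claim that $|g_j(t)|\le2^{k+1}$ whenever $|t-t_0|\le2\lambda$.

For the first interval, $|t|\le\frac34$. Formula \eqref{eq:g2} gives
\[
|g_j(t)|\le e^{|t|}\prod_{x\le j}\big(1+|e^{q_xt}-1|\big)\le e^{2|t|}<8\le2^{k+1}.
\]
For the other intervals, $|t-t_0|\le t_0/2$, so $0<|t|\le2\operatorname{Re}t$. For $z=q_xt$, it follows that
\[
|1-e^{-z}|=\Big|z\int_0^1e^{-zv}\,dv\Big|\le\frac{|z|}{\operatorname{Re}z}\big(1-e^{-\operatorname{Re}z}\big)\le2\big(1-e^{-\operatorname{Re}z}\big).
\]
By \eqref{eq:g1}, $|g_j(t)|\le2^kg_j(\operatorname{Re}t)\le2^k$. This proves the claim.

\medskip\noindent\emph{Step 3: Quadrature.}
On each interval, replace $g_j$ by its interpolating polynomial at $M$ equally spaced points. By Step 2 and Cauchy's estimate, $|g_j^{(M)}|/M!\le2^{k+1}(2\lambda)^{-M}$ on the interval. The Lagrange remainder is therefore at most
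\[
2^{k+1}(2\lambda)^{-M}\lambda^M=2^{k+1-M}.
\]
With $M=k+m+2+\lceil\log_2T\rceil=O(L)$, the resulting error in \eqref{eq:int} is at most $2^{-m-1}$.

The quadrature weights are the same on every interval, up to scaling. They can be computed in time $O(M^2)$: form the polynomial that vanishes at the nodes, divide it by each linear factor, and integrate. There are $O(L(\ell+\log m))$ nodes in total, and each takes time $O(nk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Sorting takes time $O(n\log n)$. Given $Q$, the two hull computations, the pooling rule, and the correction take time $O(n)$. For independent sampling, repeated squaring gives all $Q_j=a_j^k$ in time $O(n\log k)$. For conditional Poisson sampling, $Q_j=e_k(q_1,\dots,q_j)/e_k(q_1,\dots,q_n)$, and \eqref{eq:rec} gives these in time $O(nk)$, as in \citet{hu}. This proves the first two claims. Now consider successive sampling, and note that $k\le n\le1/\qmin=2^\ell$.

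\medskip\noindent\emph{Step 1: $Q$ is strictly convex where it matters.}
Let $i<j<l$. If $l<k$, then $Q_i=Q_j=Q_l=0$. If $l\ge k$, we claim that
\begin{equation}\label{eq:gap}
Q_j^{il}-Q_j\ge\qmin^{\,k+1}.
\end{equation}
Apply a pooling rule that has $\{i+1,\dots,l\}$ as a tier. By \eqref{eq:chord}, the left side of \eqref{eq:gap} equals $\Pr(Y\le j,\ D\not\subseteq[j])$. Fix a tuple of $k$ distinct tokens in $[l]$ whose first two entries are $j$ and $l$. With probability at least $\qmin^{\,k+1}$, the drafts equal this tuple and $W=j$. In that case $Y=j$ and $D\not\subseteq[j]$, which proves the claim.

\medskip\noindent\emph{Step 2: Simulation at a fixed precision.}
Draw all of the verifier's random numbers in advance. We implement the correction with two independent uniform numbers $U'$ and $U''$. It keeps $Y$ if $U's_Y\le p_Y$. Otherwise, it outputs the least $j$ with $U''N_n\le N_j$, where $N_j=\sum_{x\le j}(p_x-s_x)^+$. We call the run that uses the true $Q$ the \emph{ideal run}.

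Suppose that we know $Q$ to within $\eta$, with the values $Q_j=0$ for $j<k$ entered exactly. Each entry of an envelope is a minimum of convex combinations. We therefore know each $C_j$ to within $\eta$, each $s_x$ to within $2\eta$, and each $N_j$ to within $2n\eta$. The ideal run depends on $Q$ only through the signs of the following quantities.
\begin{enumerate}
\item[(a)] $(P_j^{il}-P_j)-U(Q_j^{il}-Q_j)$ for triples $i<j<l$, in finding the tiers. We know this exactly if $l<k$, and to within $2\eta$ otherwise.
\item[(b)] $U's_Y-p_Y$, which we know to within $2\eta$.
\item[(c)] $U''N_n-N_j$ for $j<n$, if $Y$ is not kept. We know this to within $4n\eta$.
\end{enumerate}
Run the verifier with the approximate values. Abort if it needs the sign of a quantity that is not known exactly, and whose computed absolute value is at most its error bound. Until it aborts, this run makes the same decisions as the ideal run. It can abort only if some such quantity in the ideal run has absolute value at most twice its error bound.

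We bound the probability of this event. By \eqref{eq:gap} and a union bound over triples, the contribution of (a) is at most $8n^3\eta/\qmin^{\,k+1}$. Since $U'$ is independent of $Y$, the contribution of (b) is at most
\[
\sum_{x:\,s_x>0}s_x\cdot\frac{8\eta}{s_x}\le8n\eta.
\]
The ideal run reaches (c) with probability $N_n$, independently of $U''$. If $N_n>0$, the contribution of (c) is thus at most $N_n\cdot n\cdot16n\eta/N_n=16n^2\eta$, and otherwise it is zero. In total, the probability of aborting is at most
\[
32n^3\eta\,\qmin^{-(k+1)}\le2^{\,5+(k+4)\ell}\,\eta.
\]

\medskip\noindent\emph{Step 3: Increasing the precision.}
For $r=1,2,\dots$, carry out Step 2 with the same random numbers and with $\eta=2^{-m_r}$, where $m_r=\lceil(k+4)\ell\rceil+5+r$. Stop at the first stage that does not abort. Stage $r$ aborts with probability at most $2^{-r}$. So the procedure stops almost surely, and it returns the output of the ideal run.

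In Proposition~\ref{prop:quad}, stage $r$ has $L=O(k\ell r)$ and $\ell+\log m_r=O(\ell r)$. It therefore takes time $O(nk^2\ell^2r^2)$, and it is reached with probability at most $2^{1-r}$. Summing over $r$ gives expected time $O(nk^2\ell^2)$. This also covers the sorting, because $\log_2 n\le\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
The tiers are now determined by the corners of $P-U\hat Q$. Let $s'$ be the true distribution of $Y$, and let $\hat s$ be the vector computed from $\hat Q$ in Definition~\ref{def:iron}. By \eqref{eq:chord} and Lemma~\ref{lem:iron},
\[
s'([j])=\int_0^1Q_j^{\,i(u)\,l(u)}\,du,\qquad
\hat s([j])=\int_0^1\hat Q_j^{\,i(u)\,l(u)}\,du,
\]
with the same corners in both integrals. The second formula shows that $\hat s$ is a probability vector, since $\hat Q$ is nondecreasing from $0$ to $1$. The two integrals differ by at most $\eta$. So $|s'_x-\hat s_x|\le2\eta$ for all $x$, and $s'$ is within $n\eta$ of $\hat s$ in total variation.

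We use the convention that the correction keeps $Y$ when $\hat s_Y=0$. On an input with distribution $\hat s$, the correction has output distribution $p$. By the calculation in the proof of Theorem~\ref{thm:opt}, it keeps this input with probability
\[
1+\min_j(P_j-\hat Q_j)\ge\alpha^*-\eta.
\]
Changing the input distribution to $s'$ changes both the output distribution and this probability by at most $n\eta$.
\end{proof}

\section{Proofs for Section 4 (Selection without correction)}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Fix a segment $\{i+1,\dots,l\}$ with slope $\gamma\ge0$. The sequence $\gamma P$ is convex. Apply \eqref{eq:chord}, and then Lemma~\ref{lem:iron} on the indices $i,\dots,l$. This gives
\[
\Pr(Y\le j)=\gamma P_j-\env(\gamma P-Q)_j\qquad\text{for } i\le j\le l,
\]
where the envelope is taken over those indices. The points $(P_j,Q_j)$ lie on or below their upper hull. Hence $\gamma P_j-Q_j\ge\gamma P_i-Q_i$ on the segment, with equality at $j=i$ and $j=l$. The envelope is therefore constant, and
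\[
\Pr(Y\le j)=Q_i+\gamma(P_j-P_i).
\]
Taking differences shows that $Y$ has distribution $s^*$. Note also that $s^*([j])=Q_j$ at every vertex $j$ of the hull.

Now let $s$ be the distribution of any selection rule. Since the selected token is a draft, $s([j])\ge Q_j$ for all $j$. Fix $\theta\ge0$. The slopes decrease from one segment to the next, so the segments with slope greater than $\theta$ form a set $[j]$, where $j$ is a vertex of the hull. Then
\[
\sum_x(s^*_x-\theta p_x)^+=Q_j-\theta P_j\le s([j])-\theta P_j\le\sum_x(s_x-\theta p_x)^+ .
\]
This is the desired inequality for $f(t)=(t-\theta)^+$. For affine $f$, the two sides are equal, because $s$ and $s^*$ both sum to one. Finally, on the finite set of values taken by $s_x/p_x$ and $s^*_x/p_x$, every convex $f$ agrees with an affine function plus a nonnegative combination of functions $(t-\theta)^+$ with $\theta\ge0$. The inequality follows for all convex $f$.
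\end{proof}

\end{document}
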